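\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{Conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\dd}{\partial_{z\bar z}}

\title{Split Monodromy of Real Opers of Types $D_5$ and $D_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Etingof, Frenkel and Kazhdan conjectured that if the monodromy of a $G$-oper on a compact Riemann surface of genus at least $2$ is isomorphic to its complex conjugate, then it lies in the split real form of $G$. We prove this for groups of types $D_5$ and $D_6$. For every $n\ge5$ we show that the monodromy of an oper of type $D_n$ can preserve neither $\so^*(2n)$ nor a real form of real rank at most $2$. In type $E_7$ we reduce the conjecture to the single form $E_{7(-25)}$. The proofs use a Wronskian inequality for quaternionic representations and a maximum principle for a Toda system whose unknowns change sign.
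\end{abstract}

\section{Introduction}

Let $X$ be a compact Riemann surface of genus $g\ge2$ with canonical bundle $K$, and let $G$ be a connected complex simple Lie group with Lie algebra $\g$. Fix a Borel subalgebra $\mathfrak b$, a Cartan subalgebra of $\mathfrak b$, and root vectors $Y_1,\dots,Y_r$ for the negative simple roots. A \emph{$G$-oper} \cite{BD} is a flat $G$-bundle on $X$ with a holomorphic reduction to the Borel subgroup, such that in suitable local trivializations of this reduction the connection reads
\begin{equation}\label{oper}
\nabla=d+\big(Y_1+\dots+Y_r+b(z)\big)\,dz,\qquad b(z)\in\mathfrak b.
\end{equation}
For $G=\mathrm{SL}(n,\mathbb C)$ this is a linear ordinary differential equation of order $n$ without singular points. An oper is called \emph{real} if its monodromy representation $\pi_1(X)\to G$ is isomorphic to its complex conjugate, where conjugation refers to the split form $G(\mathbb R)$.

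In the analytic Langlands correspondence of Etingof, Frenkel and Kazhdan \cite{EFK1,EFK2}, real opers are expected to label the joint spectrum of the Hecke operators. As observed in \cite[Section~1.3]{EFK1}, the monodromy of a real oper lies in a real form of $G$ which is inner to the split form. The following conjecture is made there.

\begin{Conjecture*}
This real form is split. Equivalently, the monodromy of every real $G$-oper can be conjugated into $G(\mathbb R)$.
\end{Conjecture*}

For $\g=\mathfrak{sl}(2,\mathbb C)$ this is a classical fact about projective structures; see \cite{Faltings,GKM,Goldman}. For opers with regular nilpotent residues at a nonempty set of punctures it is proved in \cite{EFK1}: the local monodromy is regular unipotent, so it determines a real Borel subgroup. No such element is at hand on a compact surface. Recently Dimakis and Wentworth \cite{DW} settled a different conjecture of \cite{EFK1} for $\mathrm{SL}(n,\mathbb C)$, namely the discreteness of the set of real opers. Our main result is the following.

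\begin{Theorem}\label{main}
The conjecture is true for every group of type $D_5$ or $D_6$ and every compact Riemann surface of genus at least $2$.
\end{Theorem}

We deduce it from two obstructions, neither of which needs the real form to be inner to the split one. We say that an oper \emph{preserves} a real form $\g_0$ of $\g$ if the adjoint action of its monodromy group leaves $\g_0$ invariant. Let $V_\lambda$ be the irreducible representation of $\g$ with highest weight $\lambda$, and put
\[
d_\lambda:=\langle\lambda,2\rho^\vee\rangle,
\]
where $2\rho^\vee$ is the sum of the positive coroots. Recall that $V_\lambda$ is \emph{quaternionic} for $\g_0$ if there is an antilinear map $J\colon V_\lambda\to V_\lambda$ which commutes with $\g_0$ and satisfies $J^2=-1$.

\begin{Theorem}\label{quat}
Suppose that an oper on $X$ preserves $\g_0$ and that $V_\lambda$ is quaternionic for $\g_0$. Then
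\[
\dim V_\lambda>2(d_\lambda+1).
\]
\end{Theorem}

The weak form of this inequality is an instance of the quaternionic Pl\"ucker formula of Ferus, Leschke, Pedit and Pinkall \cite{FLPP}, in the case of zero Willmore energy; see \cite{BLPP} for linear systems with monodromy. We give a direct proof and then rule out equality. This last step is essential, because $\dim V_\lambda=2(d_\lambda+1)$ both for the half-spin representations of $D_6$ and for the $56$-dimensional representation of $E_7$.

Theorem \ref{quat} says nothing about forms such as $\so(10,2)$, which have no quaternionic irreducible representations. The second obstruction covers that case and is valid in every rank.

\begin{Theorem}\label{orth}
Let $n\ge5$ and $q\in\{0,1,2\}$. Then no oper of type $D_n$ on $X$ preserves $\so(2n-q,q)$.
\end{Theorem}

The substantial case is $q=2$. The Gram determinants of the oper flag satisfy the infinitesimal Pl\"ucker formulas, that is, a Toda system. When the Hermitian form is definite their logarithms are subharmonic, which is impossible for $g\ge2$. When $q=2$ the determinants can change sign and this argument fails. We construct a sum of monomials in them, each cut off along the zero set of one of its factors, for which the negative terms of the Laplacian cancel.

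Together the two theorems give the following statement, which contains Theorem \ref{main}. We write $\so(p,q)$ with $p\ge q$.

\begin{Theorem}\label{list}
Suppose that a $G$-oper on $X$ preserves the real form $\g_0$.
\begin{itemize}
\item[$(1)$] In type $D_n$ with $n\ge5$, we have $\g_0\cong\so(p,q)$ with $q\ge3$.
\item[$(2)$] In type $D_5$, the form $\g_0$ is $\so(5,5)$ or $\so(6,4)$. Both cases occur.
\item[$(3)$] In type $D_6$, if $\g_0$ is inner to the split form, then $\g_0\cong\so(6,6)$.
\item[$(4)$] In type $E_7$, the form $\g_0$ is split or is $E_{7(-25)}$.
\end{itemize}
\end{Theorem}

\begin{Remark}
We do not prove the conjecture for all groups. In type $D$ the first forms inner to the split form which our arguments leave open are $\so(9,5)$ and $\so(11,3)$. We also cannot exclude $E_{7(-25)}$ or $E_{8(-24)}$.
\end{Remark}

Section \ref{sec2} treats quaternionic monodromy and proves Theorem \ref{quat}. In Section \ref{sec3} we derive the Toda system and prove Theorem \ref{orth}. Theorems \ref{list} and \ref{main} follow in Section \ref{sec4}. Appendix \ref{app} contains two standard facts on holomorphic curves.

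\section{Quaternionic monodromy and its associated Wronskian}\label{sec2}

This section is devoted to Theorem \ref{quat}. We begin with some reductions which will also be used in Section \ref{sec3}.

Whether an oper preserves $\g_0$ depends only on the induced oper for the adjoint group, and the latter lifts to the simply connected group \cite{BD}. So we may take $G$ simply connected. The normalizer of $\g_0$ in $G$ is a real algebraic group with Lie algebra $\g_0$, hence has finitely many components. The pullback of an oper by a finite unramified covering is again an oper. Thus we may assume that
\begin{itemize}
\item[(H)] $G$ is simply connected, and the monodromy lies in the connected subgroup with Lie algebra $\g_0$.
\end{itemize}
Under (H), each $V_\lambda$ gives a flat vector bundle on $X$. Every $\g_0$-invariant form or antilinear map on $V_\lambda$ gives a flat structure of the same kind on this bundle.

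Two trivializations of the form \eqref{oper}, in coordinates $z$ and $\tilde z$, differ by $\rho^\vee(d\tilde z/dz)$ up to the center of $G$ and the unipotent radical of the Borel subgroup. Hence the highest weight line defines a holomorphic line subbundle $L_\lambda\subset V_\lambda$ whose transition functions are $(d\tilde z/dz)^{d_\lambda/2}$ up to roots of unity. In particular,
\begin{equation}\label{degL}
\deg L_\lambda=d_\lambda(g-1).
\end{equation}

Below we work in flat local trivializations and write $'=d/dz$.

\begin{Proposition}[cf.\ \cite{BLPP,FLPP}]\label{plucker}
Let $V$ be a flat complex vector bundle of rank $2m$ on $X$ with a flat antilinear map $J$ such that $J^2=-1$. Then every holomorphic line subbundle $L\subset V$ satisfies
\[
\deg L\le(m-1)(g-1).
\]
If equality holds, then $V=U\oplus JU$ for a flat subbundle $U$.
\end{Proposition}

\begin{proof}
Let $U$ be the smallest flat subbundle containing $L$, and let $k$ be its rank. Locally $U$ is the span of the values of a nowhere vanishing holomorphic section $s$ of $L$. If $U+JU\ne V$, we may work in $U+JU$, where the assertion gives a strictly better bound. So assume $U+JU=V$; then $m\le k\le 2m$. Put
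\[
w_i:=s\wedge s'\wedge\dots\wedge s^{(i-1)},\qquad F_i:=\operatorname{span}\big(s,s',\dots,s^{(i-1)}\big),
\]
and let $J$ act on exterior products factor by factor.

\textbf{Step 1.} We claim that
\begin{equation}\label{nonzero}
w_i\wedge Jw_j\not\equiv0\qquad\text{if }i+j=2m\text{ and }i,j\le k.
\end{equation}
The space $I=U\cap JU$ has codimension $2m-k\le j$ in $U$. By Lemma \ref{general}, for a generic point $\zeta$ we have $\dim F_j(\zeta)=j$ and $F_j(\zeta)+I=U$. Then $JF_j(\zeta)+U=V$, so $Y=JF_j(\zeta)\cap U$ has dimension $j+k-2m=k-i$. By the same lemma, $F_i(z)\oplus Y=U$ for generic $z$, and so $w_i(z)\wedge Jw_j(\zeta)\ne0$. This expression is holomorphic in $(z,\bar\zeta)$. Therefore it cannot vanish identically on $\zeta=z$, which proves \eqref{nonzero}.

\textbf{Step 2.} Using a local flat volume form, we regard
\[
u:=w_m\wedge Jw_m
\]
as a function. By Step 1, $u\not\equiv0$. At a point where $u\ne0$, write
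\[
s^{(m)}\equiv a\,s^{(m-1)}+b\,Js^{(m-1)}\pmod{F_{m-1}+JF_{m-1}}.
\]
Then $Js^{(m)}\equiv-\bar b\,s^{(m-1)}+\bar a\,Js^{(m-1)}$. Since $w_m'=w_{m-1}\wedge s^{(m)}$, it follows that
\[
u_z=au,\qquad u_{\bar z}=\bar au,\qquad u_{z\bar z}=\big(|a|^2+|b|^2\big)u,
\]
and hence
\begin{equation}\label{sub}
\dd\log|u|=|b|^2=\frac{|w_{m+1}\wedge Jw_{m-1}|^2}{|u|^2}\ge0.
\end{equation}
At a zero of $u$ the sub-mean value inequality for $\log|u|$ is trivial. Thus $\log|u|$ is subharmonic.

\textbf{Step 3.} Let $N=L^m\otimes K^{-m(m-1)/2}$, with local frame $e=s^m\otimes(\partial/\partial z)^{m(m-1)/2}$. The assignment $e\mapsto w_m$ does not depend on $s$ or $z$. Choose a smooth Hermitian metric on $N$. Then $\log|u|-\log\|e\|^2$ is well defined up to additive constants, which come from the choice of volume form. So its differential is a global current, and Stokes' theorem gives
\[
0\le\frac{\mathrm i}{2\pi}\int_X\partial\bar\partial\log|u|=-\deg N=m\big((m-1)(g-1)-\deg L\big).
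\]
This is the desired inequality. If $k>m$, it is strict by \eqref{nonzero} and \eqref{sub}. So equality forces $k=m$, that is, $V=U\oplus JU$.
\end{proof}

To exclude equality we use the following result. It appears in \cite[Section~3]{EFK2}, with a proof credited to Arinkin.

\begin{Lemma}[\cite{EFK2}]\label{zariski}
For a simple group of adjoint type, the Zariski closure of the monodromy group of any oper on $X$ is a connected simple subgroup containing a principal $\mathrm{PGL}(2,\mathbb C)$.
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{quat}]
Assume (H), and write $\dim V_\lambda=2m$ and $d=d_\lambda$. Proposition \ref{plucker} and \eqref{degL} give $d\le m-1$. Suppose that $d=m-1$. Then $V_\lambda=U\oplus JU$, where $U$ and $JU$ are invariant under the monodromy.

Let $\mathfrak m\subset\g\subset\operatorname{End}V_\lambda$ be the Lie algebra of the Zariski closure of the monodromy group. It preserves $U$ and $JU$. Since $J$ commutes with the monodromy, we also have $J\mathfrak mJ^{-1}=\mathfrak m$. By Lemma \ref{zariski}, $\mathfrak m$ is simple and contains a principal nilpotent element $e$ of $\g$.

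The largest eigenvalue of $2\rho^\vee$ on $V_\lambda$ is $d$, and it is simple. Hence $e^d$ has rank $1$ on $V_\lambda$. The principal orbit is dense in the nilpotent cone of $\g$, so
\begin{equation}\label{rank}
\operatorname{rank}x^d\le1\qquad\text{for every nilpotent }x\in\g.
\end{equation}
On the other hand, $e^d$ is nonzero on one of the spaces $U$, $JU$, and $(JeJ^{-1})^d$ is nonzero on the other. Thus each of the conditions $x^d|_U\ne0$ and $x^d|_{JU}\ne0$ defines a nonempty Zariski open subset of the nilpotent cone of $\mathfrak m$. This cone is irreducible, so some $x$ satisfies both conditions. This contradicts \eqref{rank}. Therefore $d<m-1$.
\end{proof}

\section{Orthogonal monodromy and a Toda system with signs}\label{sec3}

In this section we prove Theorem \ref{orth}. Assume that an oper of type $D_n$, $n\ge5$, satisfies (H) with $\g_0=\so(2n-q,q)$ and $q\le2$.

\subsection{The Gram determinants}

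Let $V$ be the flat bundle of the vector representation. It carries a flat symmetric bilinear form $B$ and a flat conjugation $v\mapsto\bar v$ such that
\[
H(v,w):=B(v,\bar w)
\]
is a Hermitian form of signature $(2n-q,q)$. The word \emph{isotropic} will refer to $B$, while $\perp$ and \emph{orthogonal} will refer to $H$. If $F$ is isotropic, then $F\perp\bar F$. So a negative definite subspace $N\subset F$ gives a negative definite subspace $N\oplus\bar N\subset V$. Consequently,
\begin{equation}\label{index}
\text{the negative index of $H$ on an isotropic subspace is at most $q/2$.}
\end{equation}

A trivialization as in \eqref{oper} gives holomorphic sections $e_1,\dots,e_{n-1},e_+,e_-$ of $V$ for which
\[
F_k:=\operatorname{span}(e_1,\dots,e_k)\quad(k\le n-1),\qquad F_\pm:=F_{n-1}\oplus\mathbb Ce_\pm
\]
are isotropic, $B(e_+,e_-)=1$, and
\begin{equation}\label{frame}
e_k'\equiv e_{k+1}\pmod{F_k}\quad(k\le n-2),\qquad e_{n-1}'\equiv e_++e_-\pmod{F_{n-1}}.
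\end{equation}
For $1\le k\le n-1$, let $D_k$ be the Gram determinant of $e_1,\dots,e_k$ with respect to $H$. Let $-T_\pm$ be the Gram determinant of $e_1,\dots,e_{n-1},e_\pm$. We also set
\[
D_0:=1,\qquad D_n:=-(T_++T_-).
\]
All these functions are real and real analytic. Since $\rho^\vee=(n-1,\dots,1,0)$, under a change of coordinate they transform by
\begin{equation}\label{weight}
\tilde D_k=\Big|\frac{d\tilde z}{dz}\Big|^{2r_k}D_k,\qquad
\tilde T_\pm=\Big|\frac{d\tilde z}{dz}\Big|^{2r_{n-1}}T_\pm,\qquad r_k:=\sum_{i=1}^k(n-i).
\end{equation}

\begin{Lemma}\label{generic}
None of $D_1,\dots,D_{n-1}$ vanishes identically.
\end{Lemma}

\begin{proof}
Let $U$ be the span of the values of $e_1$. A principal nilpotent element has a Jordan block of size $2n-1$ on $V$, so by \eqref{oper} the vectors $e_1,e_1',\dots,e_1^{(2n-2)}$ are independent. Thus $\dim U^\perp\le1$. By \eqref{frame}, $F_k$ is spanned by $e_1,\dots,e_1^{(k-1)}$.

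Lemma \ref{general} gives $F_k(\zeta)\cap U^\perp=0$ for generic $\zeta$. Then $F_k(\zeta)^\perp\cap U$ has codimension $k$ in $U$, and the same lemma gives $F_k(z)\cap F_k(\zeta)^\perp=0$ for generic $z$. Hence $\det\big(H(e_i(z),e_j(\zeta))\big)_{i,j\le k}$ is a nonzero holomorphic function of $(z,\bar\zeta)$. Its restriction to $\zeta=z$ is $D_k$.
\end{proof}

\begin{Lemma}\label{toda}
For $1\le k\le n-2$ we have, wherever $D_k\ne0$,
\begin{equation}\label{toda1}
\dd\log|D_k|=\omega_k:=\frac{D_{k-1}D_{k+1}}{D_k^2}.
\end{equation}
If $q=2$, then \eqref{toda1} also holds for $k=n-1$, and
\begin{equation}\label{toda2}
T_\pm\ge0,\qquad T_+T_-=D_{n-1}^2,\qquad \dd\log T_\pm=-\frac{2D_{n-2}}{T_\pm}\quad\text{wherever }T_\pm\ne0.
\end{equation}
\end{Lemma}

\begin{proof}
By continuity and Lemma \ref{generic}, it suffices to consider a point where $D_1\cdots D_{n-1}\ne0$. Let $f_k$ be the projection of $e_k$ to $F_{k-1}^\perp$, and let $f_\pm$ be the projection of $e_\pm$ to $F_{n-1}^\perp$. Put
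\[
h_k:=H(f_k,f_k)=\frac{D_k}{D_{k-1}},\qquad h_\pm:=H(f_\pm,f_\pm)=-\frac{T_\pm}{D_{n-1}}.
\]
For $k\le n-2$, Lemma \ref{gram} and \eqref{frame} give $\dd\log|D_k|=h_{k+1}/h_k$, which is \eqref{toda1}.

Now let $q=2$. The vectors $f_\pm$ are isotropic, satisfy $B(f_+,f_-)=1$, and span the real plane $(F_{n-1}\oplus\bar F_{n-1})^\perp$. The negative index of $H$ on this plane is even, so the plane is definite. Conjugation therefore exchanges its two isotropic lines, and we obtain
\[
\bar f_\pm=h_\pm f_\mp,\qquad h_+h_-=1,\qquad H(f_+,f_-)=0.
\]
In particular, $T_+T_-=D_{n-1}^2$. Since $V=F_\pm\oplus\bar F_\pm$ is an orthogonal sum, $H$ has negative index $1$ on $F_\pm$, and so $T_\pm>0$. Moreover, Lemma \ref{gram} gives
\[
\dd\log|D_{n-1}|=\frac{h_++h_-}{h_{n-1}}=\omega_{n-1}.
\]

Finally, let $A\colon F_\pm\to F_\pm^\perp=\bar F_\pm$ be the map in Lemma \ref{gram}. For sections $v$, $w$ of $F_\pm$, the form $B(Av,w)=B(v',w)$ is skew. By \eqref{frame}, its kernel contains $F_{n-2}$ and its value on $(f_{n-1},f_\pm)$ is $1$. Thus $A$ vanishes on $F_{n-2}$, and
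\[
Af_{n-1}=\frac{\bar f_\pm}{h_\pm},\qquad Af_\pm=-\frac{\bar f_{n-1}}{h_{n-1}}.
\]
Lemma \ref{gram} now gives $\dd\log T_\pm=2/(h_{n-1}h_\pm)=-2D_{n-2}/T_\pm$.
\end{proof}

The next lemma holds at every point, including those where some determinants vanish.

\begin{Lemma}\label{signs}
Let $q=2$ and $1\le k\le n-1$.
\begin{itemize}
\item[$(1)$] If $D_k>0$, then $D_l>0$ for $0\le l\le k$.
\item[$(2)$] If $D_k<0$, then $D_l<0$ for $k\le l\le n$, and $T_+,T_->0$.
\end{itemize}
\end{Lemma}

\begin{proof}
If $D_k>0$, then $H$ is nondegenerate on $F_k$ with even negative index. By \eqref{index} it is positive definite there, which gives (1).

If $D_k<0$, then $H$ is nondegenerate with negative index $2$ on $F_k\oplus\bar F_k$. So it is positive definite on $(F_k\oplus\bar F_k)^\perp$. Any isotropic space $F\supset F_k$ is orthogonal to $\bar F_k$, so it is the orthogonal sum of $F_k$ and a positive definite space. Taking $F=F_l$ and $F=F_\pm$ gives (2).
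\end{proof}

\subsection{The auxiliary function}

Throughout this subsection $q=2$. For $2\le j\le n-2$ define
\[
M_j:=D_{j-2}^2D_{j+1}^2\prod_{k=1}^{j-3}|D_k|\prod_{k=j+2}^{n-1}|D_k|,
\]
where empty products are $1$. With $\Pi:=\prod_{k=1}^{n-5}|D_k|$, define also
\[
N_\pm:=\Pi\,|D_{n-4}|\,D_{n-3}^2T_\pm,\qquad N_0:=\Pi\,D_{n-3}^4.
\]
Note that $M_{n-2}=\Pi\,D_{n-4}^2T_+T_-$ by \eqref{toda2}. At a given point we call
\begin{itemize}
\item $M_j$ \emph{active} if $D_{j-2}>0>D_{j+1}$;
\item $N_\pm$ \emph{active} if $D_{n-3}>0$ and $T_\pm>0$;
\item $N_0$ \emph{active} if $D_{n-3}>0$.
\end{itemize}
These are open conditions. By Lemma \ref{signs}, no factor of an active monomial vanishes, so an active monomial is positive and smooth near the point. Let $\Psi(z)$ be the sum of the monomials which are active at $z$.

\begin{Lemma}\label{psi}
The function $\Psi$ is continuous, nonnegative and not identically zero. Under a change of coordinate it is multiplied by $|d\tilde z/dz|^{2R}$, where $R:=r_1+\dots+r_{n-1}-2>0$.
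\end{Lemma}

\begin{proof}
Each monomial vanishes on the boundary of the set where it is active, so $\Psi$ is continuous. Consider a point where $D_1\cdots D_{n-1}\ne0$. If $D_{n-3}>0$, then $N_0$ is active. Otherwise let $j\le n-3$ be the first index with $D_j<0$; then $M_{j+1}$ is active by Lemma \ref{signs}. Thus $\Psi\not\equiv0$.

By \eqref{weight}, the weight of $M_j$ is
\[
\sum_{k=1}^{n-1}r_k+(r_{j+1}-r_j)-(r_{j-1}-r_{j-2})=R.
\]
Since $2r_{n-3}=r_{n-4}+r_{n-1}$, the monomials $N_\pm$ and $N_0$ have the same weight as $M_{n-2}$.
\end{proof}

\begin{Proposition}\label{key}
At every point, the sum of $P\,\dd\log P$ over all active monomials $P$ is nonnegative.
\end{Proposition}

\begin{proof}
Set $\omega_0:=0$. If $M_j$ is active, then Lemma \ref{signs} shows that $\omega_k>0$ for $1\le k\le j-3$ and for $j+2\le k\le n-1$. So \eqref{toda1} gives
\[
M_j\,\dd\log M_j\ge2a_j+2b_j,\qquad a_j:=M_j\omega_{j-2},\qquad b_j:=M_j\omega_{j+1}.
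\]
We put $a_j=b_j=0$ if $M_j$ is not active. Note that $a_2=0$ in either case.

\textbf{Step 1.} We show that $b_j+a_{j+1}\ge0$ for $2\le j\le n-3$. Let
\[
C_j:=D_{j-2}^2D_{j+2}^2\prod_{k=1}^{j-3}|D_k|\prod_{k=j+3}^{n-1}|D_k|\ge0.
\]
If $M_j$ is active, then $D_{j+2}<0$ and $b_j=-C_jD_j$. If $M_{j+1}$ is active, then $D_{j-2}>0$ and $a_{j+1}=C_jD_j$. So the two terms cancel when both monomials are active.

If $b_j<0$, then $M_j$ is active and $D_j>0$. Lemma \ref{signs} gives $D_{j-1}>0>D_{j+2}$, so $M_{j+1}$ is active. If $a_{j+1}<0$, then $M_{j+1}$ is active and $D_j<0$. Lemma \ref{signs} gives $D_{j-2}>0>D_{j+1}$, so $M_j$ is active. Thus a negative term is always cancelled.

\textbf{Step 2.} It remains to combine $2b_{n-2}$ with the terms of $N_+$, $N_-$ and $N_0$. If $M_{n-2}$ is active, then
\begin{equation}\label{end1}
2b_{n-2}=-2\Pi\,D_{n-4}^2D_{n-2}(T_++T_-).
\end{equation}
Suppose first that $D_{n-3}\le0$. Then none of $N_\pm$, $N_0$ is active, and $D_{n-2}\le0$ by Lemma \ref{signs}(1). Hence $b_{n-2}\ge0$ and we are done.

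Suppose next that $D_{n-3}>0$. Then $N_0$ is active, $D_{n-4}>0$, and $\omega_k>0$ for $1\le k\le n-4$. By Lemma \ref{toda},
\begin{equation}\label{end2}
N_0\,\dd\log N_0\ge4N_0\omega_{n-3}=4\Pi\,D_{n-4}D_{n-3}^2D_{n-2},
\end{equation}
and, whenever $N_\pm$ is active,
\begin{align}
N_\pm\,\dd\log N_\pm&\ge N_\pm\Big(2\omega_{n-3}-\frac{2D_{n-2}}{T_\pm}\Big)\nonumber\\
&=2\Pi\,D_{n-4}^2D_{n-2}T_\pm-2\Pi\,D_{n-4}D_{n-3}^2D_{n-2}.\label{end3}
\end{align}
If $D_{n-1}<0$, then $M_{n-2}$, $N_+$ and $N_-$ are all active. The right-hand sides of \eqref{end1}, \eqref{end2} and the two inequalities \eqref{end3} then add up to $0$.

If $D_{n-1}\ge0$, then $b_{n-2}=0$, and $D_{n-2}\ge0$ by Lemma \ref{signs}(2). The only term which can be negative is the last one in \eqref{end3}. It occurs at most twice, so it is absorbed by \eqref{end2}.
\end{proof}

\subsection{Proof of Theorem \ref{orth}}

Let $\varrho(z)|dz|^2$ be the hyperbolic metric of $X$, so that $\dd\log\varrho>0$.

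First let $q\le1$. By \eqref{index}, $D_1\ge0$ and $D_2\ge0$. By \eqref{weight} and Lemma \ref{generic}, $D_1\varrho^{n-1}$ is a function on $X$ with a positive maximum. At a maximum point, \eqref{toda1} gives
\[
0\ge\dd\log\big(D_1\varrho^{n-1}\big)=\frac{D_2}{D_1^2}+(n-1)\,\dd\log\varrho>0,
\]
a contradiction.

Now let $q=2$. By Lemma \ref{psi}, $\Psi\varrho^R$ is a continuous function on $X$ which attains a positive maximum at some point $z_0$. Let $P_1,\dots,P_t$ be the monomials active at $z_0$, and put $\Psi_0=P_1+\dots+P_t$. Near $z_0$ these monomials remain active. So $\Psi_0$ is smooth there and $0<\Psi_0\le\Psi$, with equality at $z_0$. Hence $\Psi_0\varrho^R$ also has a local maximum at $z_0$.

A direct computation gives
\[
\dd\log\Psi_0=\sum_i\frac{P_i}{\Psi_0}\,\dd\log P_i
+\sum_i\frac{P_i}{\Psi_0}\,|\partial_z\log P_i|^2
-\bigg|\sum_i\frac{P_i}{\Psi_0}\,\partial_z\log P_i\bigg|^2.
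\]
At $z_0$ the first sum is nonnegative by Proposition \ref{key}. The remaining part is nonnegative by the Cauchy--Schwarz inequality. Therefore
\[
\dd\log\big(\Psi_0\varrho^R\big)(z_0)\ge R\,\dd\log\varrho(z_0)>0,
\]
which is impossible at a local maximum. This proves Theorem \ref{orth}.\qed

\section{Proofs of Theorems \ref{list} and \ref{main}}\label{sec4}

We use the following standard facts; see, e.g., \cite{Onishchik}. For $n\ge5$ the real forms of type $D_n$ are $\so^*(2n)$ and $\so(p,q)$ with $p+q=2n$. The form $\so(p,q)$ is inner to the split form exactly when $q\equiv n\pmod2$. The vector representation is quaternionic for $\so^*(2n)$, and the half-spin representations are quaternionic for $\so(p,q)$ when $p-q\equiv4\pmod8$. The real forms of $E_7$ are the split form, $E_{7(-5)}$, $E_{7(-25)}$ and the compact form. The $56$-dimensional representation is quaternionic for $E_{7(-5)}$ and for the compact form.

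\begin{proof}[Proof of Theorem \ref{list}]
In each row of the following table, $V_\lambda$ is quaternionic for $\g_0$.
\[
\begin{array}{l|l|c|c|c}
\g_0&V_\lambda&\dim V_\lambda&d_\lambda&2(d_\lambda+1)\\ \hline
\so^*(2n)&\text{vector}&2n&2n-2&4n-2\\
\so(7,3)&\text{half-spin}&16&10&22\\
\so(8,4)&\text{half-spin}&32&15&32\\
E_{7(-5)},\ \text{compact }E_7&\text{minuscule}&56&27&56
\end{array}
\]
Since $\dim V_\lambda\le2(d_\lambda+1)$ in every row, Theorem \ref{quat} excludes all these forms. The last row gives (4). The first row and Theorem \ref{orth} give (1).

For $n=5$, assertion (1) leaves $q\in\{3,4,5\}$, and the second row removes $q=3$. The oper induced from the Fuchsian uniformization of $X$ by the principal homomorphism has monodromy in $\mathrm{SO}(5,4)$ in the vector representation. So it preserves both a form $\so(5,5)$ and a form $\so(6,4)$. This proves (2).

For $n=6$ and $\g_0$ inner to the split form, $q$ is even. So (1) leaves $q\in\{4,6\}$, and the third row removes $q=4$. This proves (3).
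\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \cite[Section~1.3]{EFK1}, the monodromy of a real $G$-oper is fixed by an antiholomorphic involution $\sigma$ of $G$ which is inner to the split one. The oper then preserves $\g_0=\g^\sigma$. The form $\so(6,4)$ is not inner to $\so(5,5)$, so Theorem \ref{list}(2) and (3) show that $\g_0$ is split.

Any two split forms of $\g$ are conjugate under an automorphism. Diagram automorphisms can be chosen to preserve the standard split form, so this automorphism can be taken to be inner. Hence $G^\sigma$ is conjugate to $G(\mathbb R)$ in $G$, and the theorem follows.
\end{proof}

\appendix

\section{Osculating spaces and Gram determinants}\label{app}

The two lemmas below are classical. We include their short proofs because we apply them to indefinite forms.

\begin{Lemma}\label{general}
Let $s$ be a holomorphic map from a disc to a finite-dimensional vector space, and let $U$ be the span of its values. Let $Y\subset U$ be a subspace of codimension at least $j$. Then $s(z),s'(z),\dots,s^{(j-1)}(z)$ are linearly independent modulo $Y$ for all $z$ outside a discrete set.
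\end{Lemma}

\begin{proof}
The components of $s$ in a basis of $U/Y$ are linearly independent holomorphic functions. So their Wronskian is not identically zero.
\end{proof}

\begin{Lemma}\label{gram}
Let $v_1,\dots,v_k$ be holomorphic maps to a vector space with a Hermitian form $H$, and suppose that their Gram determinant $D$ is nonzero at $z_0$. Let $F$ be the span of the $v_i(z_0)$, and let $A\colon F\to F^\perp$ be the linear map sending $v_i(z_0)$ to the projection of $v_i'(z_0)$. Then for any orthogonal basis $f_1,\dots,f_k$ of $F$,
\[
\dd\log|D|(z_0)=\sum_{i=1}^k\frac{H(Af_i,Af_i)}{H(f_i,f_i)}.
\]
\end{Lemma}

\begin{proof}
Neither $A$ nor $\dd\log|D|$ changes if $(v_1,\dots,v_k)$ is multiplied by an invertible holomorphic matrix. So we may assume that $v_i(z_0)=f_i$ and $v_i'(z_0)=Af_i\in F^\perp$. At $z_0$ the Gram matrix $\Gamma$ is then diagonal, its first derivatives vanish, and $\dd\Gamma=\big(H(Af_i,Af_j)\big)$. Hence $\dd\log|D|=\operatorname{tr}\big(\Gamma^{-1}\dd\Gamma\big)$ at $z_0$, which is the stated sum.
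\end{proof}

\end{document}
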